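\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\op}{o_{\PP}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Sel}{\mathsf{S}}
\newcommand{\Coal}{\mathsf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\title{Cyclic bursts and the speed of adaptation\\ in large populations with frequent gene transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
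\maketitle

\begin{abstract}
Gene transfer lets a population combine beneficial mutations that arose in different individuals. Abundant mutations still interfere with each other, and the accepted prediction, which assumes a steady state, is that the speed of adaptation grows like the logarithm of the mutation supply. We study a Wright--Fisher population of size $K$, with an unlimited number of loci, whose members take their genes from a common pool. Mutations arise at rate $U$ and have effects at most $s=K^{-\sigma}$, with $1/3<\sigma<1$. The supply $KUs^2$ is a positive power of $K$, and $Us=o(\log K)$. We prove that, as $K\to\infty$, adaptation is periodic and not steady. Long stases alternate with short bursts, and each burst destroys the mutations that should have followed it. The period is explicit, and the shape of a burst solves a nonlinear system without parameters. We obtain the exact asymptotic speed, which is smaller than the predicted one by a diverging factor. For $U=K^{-\alpha}$ it has a finite limit. The proofs combine an exact one-locus representation, a moment hierarchy with a constraint, and a supermartingale built from ancestral lineages.
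\end{abstract}

\noindent Keywords: horizontal gene transfer, speed of adaptation, Hill--Robertson interference, limit cycle, large population approximation, moment duality.

\section{Introduction and presentation of the model}

Bacteria acquire genes from unrelated cells, by conjugation or by taking up free DNA. This brings together beneficial mutations that arose in different individuals and would otherwise compete until all but one are lost. How fast a large population can adapt in this way is the quantitative form of the argument of Fisher and Muller for the advantage of recombination.

Champagnat, M\'el\'eard and Tran \cite{CMT} studied transfer in a population of size of order $K$ with mutation probability $K^{-\alpha}$. They showed that, on a logarithmic time scale, subpopulations of negligible size decide the outcome and can make evolution cyclic. They found periodic limits for three traits, and left open whether there is a limit cycle in general. Their approach has since been carried to general finite trait spaces \cite{CKS}, to dormancy \cite{BPT} and to branching populations with a continuous trait \cite{CMMT}. In the transfer models of \cite{CMT,BPT}, the recipient takes the whole trait of the donor. Transfer then creates no new genotype, and its role in assembling mutations cannot be seen.

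For genomes with many loci, the theory is heuristic. Selection at other loci lowers the effective population size, and with it the fixation probability of a new mutation \cite{Rob,HR,Bar}. Neher, Shraiman and Fisher \cite{NSF} and Weissman and Barton \cite{WB} compute this probability in a population adapting at constant speed, and then determine the speed by self-consistency. For unlinked loci and a large mutation supply, they find that the speed is proportional to the logarithm of the supply. Rigorous results concern asexual populations \cite{DM,YEC,Sch}, two recombining loci \cite{CEY,Udo}, or many loci in a mean-field regime where the strength of genetic drift is a fixed parameter \cite{CLS}. We know of none for strong interference between many recombining loci.

We solve this problem for a discrete-generation version of the communal recombination model of \cite{NSF}, in which every newborn takes each gene from an independent donor. The steady state turns out not to describe the population. As in \cite{CMT}, rare variants act after a logarithmic delay, and here the delay produces a limit cycle.

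\medskip
The model has a population size $K$, a mutation rate $U$, a maximal effect $s$, and a probability measure $\mm$ on $[0,1]$ whose support contains $1$. At each locus $i$ there is a beneficial allele, with effect $sx_i$ on log fitness and frequency $p_i(n)$ in the gene pool of generation $n$. There is no locus before generation $0$. Each generation $n\ge0$ consists of three steps.
\begin{itemize}
\item \emph{Mutation.} $J=K^{10}$ new loci are born, with frequency $p_i(n)=U/J$ and independent marks $x_i$ of law $\mm$.
\item \emph{Transfer.} $K$ individuals take their genes from the pool. The indicators $g^j_i$ that individual $j$ carries allele $i$ are independent Bernoulli variables with parameters $p_i(n)$.
\item \emph{Selection.} Individuals contribute to the next pool in proportion to their fitness:
\[
p_i(n+1)=\sum_{j=1}^K w_j\,g^j_i,\qquad
w_j=\frac{\exp\big(s\sum_i x_ig_i^j\big)}{\sum_{l=1}^K\exp\big(s\sum_i x_ig_i^l\big)} .
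\]
\end{itemize}
The first step is a convenient form of the infinite sites assumption. Up to an event of vanishing probability, it gives each individual a Poisson number, with mean $U$, of mutations of its own. We write $\cF_n$ for the history up to and including the mutation step of generation $n$. The mean and the variance of log fitness are
\[
M_n=s\sum_i x_i\,p_i(n),\qquad V_n=s^2\sum_i x_i^2\,p_i(n)(1-p_i(n)),
\]
and $M_n/n$ is the mean speed of adaptation.

The measure $\mm$ is fixed, while $s$ and $U$ depend on $K$. We assume throughout that
\begin{equation}\label{A}
\frac{\log(1/s)}{\log K}\to\sigma\in\Big(\frac13,1\Big),\qquad
\frac{\log(KUs^2)}{\log (Ks)}\to1-\varrho\in(0,1],\qquad Us=o(\log K).
\end{equation}
Independent loci would give a speed of order $KUs^2$, so the second condition means that interference is strong. The third says that mutation pressure alone does not give a speed of order $\log K$. The main example is
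\begin{equation}\label{power}
s=K^{-\sigma},\qquad U=K^{-\alpha},\qquad \tfrac13<\sigma<1,\quad -\sigma<\alpha<1-2\sigma .
\end{equation}

For equal effects, the steady state argument reads as follows. Fitness is lognormal, so the effective population size is $Ke^{-V}$ and a mutation fixes with probability $2se^{-V}$. The speed equals the variance, whence
\begin{equation}\label{steady}
V=2KUs^2e^{-V},\qquad\text{that is,}\qquad V\sim\log(KUs^2).
\end{equation}
The actual dynamics is governed by two other quantities. The first is
\[
H=\log(Ks),
\]
the variance at which the effective size falls to $1/s$, so that drift becomes as strong as selection. The second is the time $\ell$, in units of $1/s$ generations, that new mutations need to build up this variance while they are rare. It is defined by
\[
Us\;\Xi(\ell)=H,\qquad \Xi(u)=\int_0^u\!\!\int_{[0,1]} e^{xr}\,\mm(dx)\,dr .
\]
As $u\to\infty$, the normalized measure $e^{xu}\mm(dx)$ concentrates at $1$. Hence $\Xi''/\Xi'\to1$ and $\Xi'/\Xi\to1$, and \eqref{A} gives
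\begin{equation}\label{ell}
\ell\sim\log\frac{H}{Us}\to\infty,\qquad \frac{\ell}{H}\to\varrho,\qquad
\frac{Us\,\Xi(\ell+t)}{H}\to e^t,\qquad \frac{Us\,\Xi'(\ell+t)}{H}\to e^t,
\end{equation}
locally uniformly in $t$.

Our main result (Theorem~\ref{thm:main}) establishes the following scenario. Mutations born while $V_n$ is small establish in great numbers. After a time $\ell$ they raise $V_n$ to $H$, although each of them is still rare. Drift then holds the variance at $H$ until only of order $H/s^2$ alleles are left, and these fix. The same drift erases the younger mutations, so that the population returns to its starting point and must wait for a time $\ell$ again. The resulting speed is given in Theorem~\ref{thm:speed}.

Oscillations of the speed were found, by heuristics and simulations, by Pearce and Fisher \cite{PF} for two asexual chromosomes with very rare reassortment. The decomposition into long phases and short transitions comes from \cite{DM,CMT}. There, each transition involves few types. Here a diverging number of loci take part in it, and the strength of drift is an unknown of the limit problem, determined by the constraint $V_n\le (1+o(1))H$. We must also control all the alleles of microscopic frequency that remain after a burst, since they could start another one. For this we use the potential ancestors of Krone and Neuhauser \cite{KN}, in the form with random weights of \cite{BGPW}.

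The results are stated in Section~\ref{sec:results}. Section~\ref{sec:burst} studies the limit system. Theorems~\ref{thm:main} and~\ref{thm:speed} are proved in Sections~\ref{sec:proof} and~\ref{sec:speed}. Appendix~\ref{app:one} contains the estimates on one generation, Appendix~\ref{app:loss} deals with the loss of rare alleles, and Appendix~\ref{app:cohort} with the growth of a cohort of mutations.

\section{Main results}\label{sec:results}

\subsection{Asymptotic dynamics}

We first define the shape of a burst. For a sequence $a=(a_m)_{m\ge1}$, set
\[
(\Sel a)_m=(m+1)a_{m+1}-ma_m,\qquad
(\Coal a)_m=\binom m2a_{m-1}-\binom{m+1}2a_m ,
\]
where the term in $a_0$ is zero. These operators describe the action of selection, $p(1-p)\partial_p$, and of drift, $\frac12p(1-p)\partial_p^2$, on the polynomials $p(1-p)^m$. Solutions of the systems below are required to be absolutely continuous in $t$, and bounded uniformly in $m$ on compact time intervals.

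\begin{prop}\label{prop:burst}
The system
\begin{equation}\label{system}
a_m(t)=e^t\quad(t\le0),\qquad \dot a=\Sel a+D\,\Coal a,\quad D=(2a_2-a_1)_+\quad (t>0)
\end{equation}
has a unique solution. There is $t_e\in(0,\infty)$ such that $h:=a_1$ equals $1$ on $[0,t_e]$ and decreases strictly to $0$ on $[t_e,\infty)$. Moreover
\[
\cc:=\int_\R h(t)\,dt\in(3,\infty).
\]
\end{prop}

The function $h$ and the constant $\cc$ depend on no parameter. Let $t_*\ge t_e$ be the solution of $h(t_*)=1-\varrho$, and put
\[
\Gamma(t)=\int_{-\infty}^th(r)\,dr,\qquad t_k=k\ell+(k-1)t_*\quad(k\ge1).
\]

\begin{thm}\label{thm:main}
Assume \eqref{A} and let $T>0$. As $K\to\infty$, the following convergences hold in probability, uniformly for $0\le n\le T\ell/s$:
\begin{description}
\item[\textmd{(i)}] $\displaystyle \frac{V_n}{H}-\sum_{k\ge1}h(sn-t_k)\longrightarrow0$;
\item[\textmd{(ii)}] $\displaystyle \frac{sM_n}{H}-\sum_{k\ge1}\Gamma(sn-t_k)\longrightarrow0$;
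\item[\textmd{(iii)}] $\displaystyle \frac{s^2}{H}\sum_i(1-x_i)\,p_i(n)\longrightarrow0$.
\end{description}
\end{thm}

\begin{rem}
\begin{enumerate}
\item The period is $(\ell+t_*)/s$ generations, up to $o(1/s)$. A burst lasts of order $1/s$ generations, which is a vanishing fraction of the period, and raises the mean log fitness by $(\cc+o(1))H/s$.
\item The value \eqref{steady} is equivalent to $(1-\varrho)H$. It marks the time $t_*$, in the decline of a burst, from which new mutations again survive in large numbers.
\item By (ii) and (iii), almost all the gain comes from mutations of effect $(1-o(1))s$. Weaker mutations grow more slowly and are overtaken by the next burst, although there is no linkage.
\end{enumerate}
\end{rem}

\subsection{Speed of adaptation}

\begin{thm}\label{thm:speed}
Assume \eqref{A}. Let $T>1$ not be an integer and let $n=\lfloor T\ell/s\rfloor$. Then, in probability,
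\[
\frac{M_n}{n}\ \sim\ \frac{\lfloor T\rfloor}{T}\;\cc\;\frac{\log(Ks)}{\log\big(\log(Ks)/(Us)\big)} .
\]
In the case \eqref{power}, $M_n/n$ converges in probability to
$\displaystyle\frac{\lfloor T\rfloor}{T}\,\cc\,\frac{1-\sigma}{\alpha+\sigma}$.
\end{thm}

Over many cycles, the speed is thus smaller than the prediction \eqref{steady} by a factor of order $\ell$, which diverges in the whole range \eqref{A}. Under \eqref{power} it stays bounded, whereas \eqref{steady} gives $(1-\alpha-2\sigma)\log K$. Transfer is nevertheless very advantageous. If $U\le1$, then with high probability no individual receives more than $\log K$ new mutations, so a clonal population with the same parameters adapts at speed at most $s\log K\to0$.

\begin{rem}
The results have the following limits. They concern a population that starts without variation, and $K$ tends to infinity before the number of cycles. They do not cover partial transfer or reproduction with two parents, and they do not decide the limit cycle question for the finite trait model of \cite{CMT}. The condition $\sigma>1/3$ ensures that no individual takes a macroscopic share of the pool during a burst. For $\sigma<1/3$ we expect bursts of random shape, but we have no proof.
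\end{rem}

\section{Description of a burst}\label{sec:burst}

We prove Proposition~\ref{prop:burst} by following the solution through its three phases. We begin with the linear system.

\begin{lem}\label{lem:linear}
Let $D\ge0$ be bounded and measurable on $[0,T]$. For $a(0)\in[0,1]^{\mathbb N}$, the system $\dot a=(\Sel+D\Coal)a$ has a unique solution. It satisfies $0\le a_m(t)\le e^t$ and lies below every bounded supersolution with larger initial value. If $\tilde a$ is the solution for another control $\tilde D$ and the same initial value, then
\begin{equation}\label{stab}
|a_m(t)-\tilde a_m(t)|\le C_{m,T}\int_0^t|D-\tilde D|\,dr,\qquad t\le T.
\end{equation}
\end{lem}

\begin{proof}
The operator $\Sel+D\Coal$ is the generator of a birth and death chain on $\{1,2,\dots\}$, with birth rate $m+1$ and death rate $D\binom m2$, plus the potential $1-Dm\le1$. The chain is dominated by a linear birth process, so it does not explode and has a finite second moment. The Feynman--Kac formula gives the first assertions. The difference $a-\tilde a$ solves the same system with the source $(D-\tilde D)\Coal\tilde a$. Since $|(\Coal\tilde a)_m|\le m^2e^T$, the same formula gives \eqref{stab}.
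\end{proof}

By \eqref{stab}, Picard iteration on $D$ shows that \eqref{system} has a unique solution. We set $D=0$ for $t<0$, and write $\chi=2a_2-a_1$ and $A(t)=\int_0^tD\,dr$. The equation for $m=1$ is
\begin{equation}\label{hdot}
\dot h=\chi-Dh .
\end{equation}

\noindent\textbf{Phase 1: $t\le0$.} Here $a_m=e^t$ solves $\dot a=\Sel a$. The moments do not depend on $m$ because all the alleles are rare.

\medskip
\noindent\textbf{Phase 2: $0\le t\le t_e$.} Let $t_e$ be the first zero of $\chi$ in $(0,\infty)$. It is positive since $\chi(0)=1$. Before $t_e$, \eqref{hdot} reads $\dot h=\chi(1-h)$, so $h=1$. We claim that
\begin{equation}\label{super}
a_m(t)\le \bar a_m(t):=\frac{e^t}{(1+mz(t))^2},\qquad z=\min(1,A/4),\quad t\ge0.
\end{equation}
Since $\bar a_m$ is nonincreasing in $m$, we have $\Sel\bar a\le\bar a$. With $y=1+(m-1)z$,
\[
(m+1)-(m-1)\frac{\bar a_{m-1}}{\bar a_m}=\frac2y-\frac{z(y-1)}{y^2}\ge\frac1{1+mz} .
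\]
Hence $D(\Coal\bar a)_m\le-2m\dot z\,\bar a_m/(1+mz)$. So $\bar a$ is a supersolution and \eqref{super} follows.

It follows that $\Psi(t)=\sum_{m\ge1}a_m(t)$ is finite and continuous for $t>0$. The sums
$\sum_{m<R}(\Sel a)_m=Ra_R-a_1$ and $\sum_{m<R}(\Coal a)_m=-\binom R2a_{R-1}\le0$
telescope. Letting $R\to\infty$, we get $\Psi(t')+\int_t^{t'}h\,dr\le\Psi(t)$ for $0<t<t'$. Thus $h$ is integrable and $t_e<\infty$.

Next we show that the frequency spectrum at time $t_e$ is a limit of unimodal ones. Consider the Moran chain on $\{0,\dots,R\}$ started from $1$ at time $0$, which jumps from $k$ to $k+1$ at rate $\lambda r_k$ and to $k-1$ at rate $\mu r_k$, where
\[
r_k=k(R-k),\qquad \lambda=1/R+D(t)/2,\qquad \mu=D(t)/2 .
\]
Let $\nu_k(t)$ be $R$ times the probability of state $k$, and let $b_k=r_k\nu_k$. The moments $\sum_k\nu_k\frac kR(1-\frac kR)^m$ are at most $e^t$, tend to $1$ at time $0$, and solve the linear system up to errors $O_m(1/R)$. By Lemma~\ref{lem:linear}, they converge to $a_m(t)$. Let $f_R$ be the function on $[0,1]$ equal to $b_k(t_e)/R$ on the interval of length $1/R$ centered at $k/R$. Then $f_R(y)\,dy$ converges weakly to a probability measure $\pi$ on $[0,1]$, with
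\[
a_m(t_e)=\int(1-y)^{m-1}\,\pi(dy).
\]
We have $b_0=b_R=0$ and $\dot b_k=r_k(\mu d_k-\lambda d_{k-1})$, where $d_k=b_{k+1}-b_k$. A small Euler step multiplies $(d_k)$ by a nonnegative tridiagonal matrix close to the identity. Suppose that $d_k\ge0$ for $k\le k_0$ and $d_k\le0$ for $k>k_0$. Only $d_{k_0}$ and $d_{k_0+1}$ can change sign in this step. They cannot become negative and positive respectively, because the corresponding $2\times2$ minor is positive. Hence $(b_k)$, which is unimodal at time $0$, stays unimodal, and so $f_R$ is unimodal.

\medskip
\noindent\textbf{Phase 3: $t\ge t_e$.} Let $\Theta_u(y)=e^uy/(1+(e^u-1)y)$ be the logistic flow. If we continue with $D=0$ after $t_e$, frequencies are transported by $\Theta_u$, and the first moment at time $t_e+u$ is
\begin{equation}\label{free}
\hat h(u)=\int\frac{\Theta_u(y)(1-\Theta_u(y))}{y(1-y)}\,\pi(dy)=\int\frac{e^u}{(1+(e^u-1)y)^2}\,\pi(dy).
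\end{equation}
We show that $\hat h$ is nonincreasing by a variation diminishing argument \cite{Kar}. Define $\hat h_R$ by \eqref{free} with $f_R\,dy$ in place of $\pi$. In the variable $v=\log(y/(1-y))$, and with $\varphi(v)=e^v/(1+e^v)^2$,
\[
\hat h_R(u)=\int\varphi(v+u)\,f_R\,dv,\qquad \hat h_R'(u)=-\int\varphi(v+u)\,df_R(v).
\]
The measure $df_R$ is nonnegative to the left of a mode $v_0$ and nonpositive to its right. For $u\ge0$, the ratio $\varphi(v+u)/\varphi(v)$ is nonincreasing in $v$ and at most $e^u$. Therefore
\[
\hat h_R'(u)\le\frac{\varphi(v_0+u)}{\varphi(v_0)}\,\hat h_R'(0)\le e^u|\hat h'_R(0)| .
\]
Since $\hat h'(0)=\chi(t_e)=0$, letting $R\to\infty$ gives $\hat h'\le0$ on $[0,\infty)$. The continuation with $D=0$ thus has $\chi\le0$. It is therefore the solution of \eqref{system}, and $h(t_e+u)=\hat h(u)$. This function is analytic, nonincreasing and integrable, so it decreases strictly to $0$. Integrating \eqref{free},
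\begin{equation}\label{allfix}
\int_{t_e}^\infty h\,dt=\int\frac{\pi(dy)}{y}=\Psi(t_e).
\end{equation}
Since $\chi(t_e)=0$, the mean of $\pi$ is $1/2$. By Jensen's inequality, $\cc=1+t_e+\Psi(t_e)>3$. This proves Proposition~\ref{prop:burst}.

\medskip
The stochastic model will give the control $D$ only through a constraint. This is enough to identify it.

\begin{lem}\label{lem:ident}
Let $\tilde a$ solve $\dot{\tilde a}=(\Sel+\tilde D\Coal)\tilde a$ on $[-\log2,\bar t\,]$, with $\tilde D\ge0$ bounded and $\tilde a_m(-\log 2)=1/2$ for all $m$. Suppose that $\tilde a_1\le1$, and that $\tilde D=0$ a.e.\ on $\{\tilde a_1<1\}$. Then $\tilde a=a$ and $\tilde D=D$ a.e.
\end{lem}

\begin{proof}
Until $\tilde a_1$ reaches $1$ we have $\tilde D=0$, so $\tilde a_m=e^t$ for $t\le0$. Put $\tilde\chi=2\tilde a_2-\tilde a_1$. By \eqref{hdot}, $\tilde D=\tilde\chi$ a.e.\ on $\{\tilde a_1=1\}$, and thus $\tilde D\le\tilde\chi_+$ a.e. Between time $0$ and the first zero of $\tilde\chi$, the function $\tilde a_1$ increases wherever it is below $1$. Hence it equals $1$ and $\tilde D=\tilde\chi_+$. By uniqueness in \eqref{system}, the two solutions agree up to $t_e$. After $t_e$ we have $\chi\le0$, so $|\tilde D-D|=\tilde D\le|\tilde\chi-\chi|$. We conclude by \eqref{stab} and Gronwall's lemma.
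\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Main ideas of the proof}

We write $q=1-p$. For a set $E$ of loci and a function $f$ of $(x,p)$, we put
\[
\br{f}_n^E=s^2\sum_{i\in E}f(x_i,p_i(n)),
\]
where the sum is over loci already born. We omit $E$ when it contains all loci. Thus $sM_n=\br{xp}_n$ and $V_n=\br{x^2pq}_n$, and
\begin{equation}\label{xone}
|sM_n-\br p_n|+|V_n-\br{pq}_n|\le3\br{(1-x)p}_n .
\end{equation}
We call $\br p^E$ the \emph{load} of $E$. The strength of drift is measured by
\[
c_n=\E\Big[\sum_jw_j^2\,\Big|\,\cF_n\Big].
\]
Since $\sigma>1/3$, we can fix $\eta\in(0,1/2]$ such that
\begin{equation}\label{consts}
\varpi:=1-\frac{(3+\eta)(1-\sigma)}2>0,\qquad\text{and we set}\qquad\gamma=\frac{\eta\varpi}{10}.
\end{equation}
Generation $n$ is called \emph{regular} if $\br{pq}_n\le H+\gamma\log K$. The letters $C$ and $\kappa$ denote large and small positive constants, independent of $K$, and $K$ is always taken large. By Lemma~\ref{lem:weights}, in a regular generation
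\begin{equation}\label{clock}
\kappa\, s\,e^{V_n-H}\le c_n\le C s\,e^{V_n-H}\le CsK^{\gamma}.
\end{equation}

Let $n_k(t)=\lfloor(t_k+t)/s\rfloor$ and $N_k=n_k(-\log2)$. We prove by induction on $k$ that the conclusions of the theorem hold up to generation $N_k$, and that in this generation
\begin{equation}\tag{$\mathrm R_k$}
\frac{\br{pq}}H\to\frac12,\qquad \frac{\br{p^2q}+\br{(1-x)p}}H\to0,\qquad \frac{\br p}H\to(k-1)\cc+\frac12
\end{equation}
in probability. Finitely many steps cover the range $n\le T\ell/s$.

The passage from $k$ to $k+1$ has three parts. By \eqref{clock}, drift is negligible when $V_n/H<1$ and overwhelming when $V_n/H>1$, which gives the constraint of Lemma~\ref{lem:ident} and the shape of the burst. The moments in that lemma do not see alleles of vanishing frequency, so we then show that few such alleles outlive the burst. Finally we follow the mutations born after time $t_*$ until they start the next burst.

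\subsection{Step 1}

We use Lemma~\ref{lem:cohort} with $n_0=0$ and $\varepsilon_1=(1-\varrho)/2$, so that its cohort contains all loci. Let $\varepsilon>0$. By Lemma~\ref{lem:doob} and \eqref{ell}, we can choose $C_0$ such that, with probability at least $1-\varepsilon$, the load stays below $\varepsilon_1H$ as long as $sn\le\ell-C_0$. Let $\tau$ be the stopping time of Lemma~\ref{lem:cohort}. Up to $\tau\wedge N_1$, that lemma bounds the load by $(1/2+\op(1))H$. Hence $\tau>N_1$ with probability at least $1-\varepsilon-o(1)$. Since $\varepsilon$ is arbitrary, we have uniformly for $n\le N_1$
\[
\br p_n=He^{sn-\ell}+\op(H),\qquad \br{p^2}_n+\br{(1-x)p}_n=\op(H).
\]
With \eqref{xone}, this gives the theorem up to $N_1$, and $(\mathrm R_1)$.

\subsection{Step $k$}

Assume $(\mathrm R_k)$, and write $n(t)=n_k(t)$.

\subsubsection{The burst}\label{ss:burst}

Fix $\bar t>0$. For $-\log2\le t\le\bar t$, let
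\[
a^K_m(t)=\frac{\br{pq^m}_{n(t)}}{H},\qquad A^K(t)=\sum_{N_k\le n<n(t)}c_n .
\]
We prove that, uniformly on this interval and in probability,
\begin{equation}\label{conv}
a_m^K\to a_m,\quad A^K\to A,\quad \frac{\br p_{n(t)}}H\to(k-1)\cc+\Gamma(t),\quad\frac{\br{(1-x)p}_{n(t)}}H\to0 .
\end{equation}

By Lemma~\ref{lem:doob}, the loci born after $N_k$ have load $O_\PP(Us)=\op(H)$ on this interval. For the set $E$ of older loci, $e^{-sn}\br{(1-x)p}_n^E$ is a nonnegative supermartingale by Lemma~\ref{lem:locus}(i). The maximal inequality and $(\mathrm R_k)$ give the last assertion of \eqref{conv}. In particular $V_{n(t)}/H=a_1^K(t)+\op(1)$.

Since $0\le pq-pq^m\le mp^2q$, we have $a_m^K(-\log2)\to1/2$. Lemmas~\ref{lem:locus}(ii) and~\ref{lem:sums}(i) then give, uniformly up to the first irregular generation,
\begin{equation}\label{approx}
a_m^K(t)=\frac12+\int_{-\log2}^t(\Sel a^K)_m\,dr+\int_{-\log 2}^t(\Coal a^K)_m(r-)\,dA^K(r)+\op(1).
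\end{equation}
For $m=1$, we have $|(\Sel a^K)_1|\le a_1^K$ and $(\Coal a^K)_1=-a^K_1$. Let $\varepsilon>0$. By \eqref{clock}, with probability tending to one, $c_n\ge2s$ whenever $a_1^K\ge1+\varepsilon$. The integrals in \eqref{approx} have a negative total increment in such a generation, and an increment at most $Cs$ in any generation. Hence $a_1^K\le1+\op(1)$. In particular, with probability tending to one, all generations up to $n(\bar t\,)$ are regular.

Again by \eqref{clock}, the generations with $a_1^K<1-\varepsilon$ contribute $o(1)$ to $A^K$, and so does any single generation. Given $t<t'$, apply \eqref{approx} with $m=1$ between the first and the last generation of $[t,t']$ in which $a_1^K\ge1-\varepsilon$. This gives
\[
(1-\varepsilon)\big(A^K(t')-A^K(t)\big)\le\varepsilon+2(t'-t)+\op(1),
\]
uniformly in $t,t'$. Together with \eqref{approx} and $0\le a_m^K\le a_1^K$, this shows that $(A^K,a_1^K,a^K_2,\dots)$ is tight and that its limit points are Lipschitz in each coordinate. Each limit point satisfies the assumptions of Lemma~\ref{lem:ident}, with $\tilde D$ the derivative of its first coordinate. This proves the first two assertions of \eqref{conv}. The third follows from Lemmas~\ref{lem:locus}(ii) and~\ref{lem:sums}(i) with $f(p)=p$.

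\subsubsection{Loss of the rare alleles}

Fix $\varepsilon\in(0,\min(t_e,10^{-2}))$, with also $\varepsilon<t_*-t_e$ if $\varrho>0$. Let $n_0=n(t_*+\varepsilon)$. We split the loci into three sets:
\begin{itemize}
\item $\cO$, those born up to generation $n(t_*-\varepsilon)$;
\item $\cC$, those born in generation $n_0$ or later;
\item $\cI$, those born in between.
\end{itemize}
We claim that for every $\varepsilon'>0$ and all large enough $\bar t$,
\begin{equation}\label{purge}
\limsup_{K\to\infty}\PP\Big(\br{q\ind_{p>0}}^{\cO}_{n(\bar t\,)}>\varepsilon'H\Big)\le\varepsilon' .
\end{equation}
In words, nearly all the alleles of $\cO$ that are not lost are close to fixation.

Take $r\in(t_e-\varepsilon,t_e)$ and let $E_1$ be the set of loci born up to $n(r)$. We apply Lemma~\ref{lem:loss} to $E_1$ between $n(r)$ and $n(t_e)$, with $\bar c=CsK^\gamma$. Since $A(t_e)>A(r)$, \eqref{conv} shows that the event \eqref{success} has probability tending to one if $m^\circ$ is a large enough fixed integer. On this event we keep $m_n=\infty$ after $n(t_e)$. Otherwise we stop all processes at the time given by the lemma. Let
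\[
Y_n=\sum_{n(r)\le n'<n}\E\big[\br p^{E_1}_{n'+1}-\br p^{E_1}_{n'}\,\big|\,\cF_{n'}\big],
\qquad G_n=\br{F_{m_n}-p}_n^{E_1}+Y_n ,
\]
with $F_m$ as in Appendix~\ref{app:one}. Both terms of $G_n$ are nonnegative, and $G_n$ is a supermartingale. Since $F_{m^\circ}-p=\sum_{1\le m<m^\circ}pq^m$, \eqref{conv} gives $G_{n(r)}/H\le\Psi(r)+\op(1)$. By Lemma~\ref{lem:locus}(ii) and \eqref{conv}, $Y_{n(\bar t\,)}/H\to\int_r^{\bar t}h\,dt$. Therefore there are events $\Omega_K$, with $\PP(\Omega_K)\to1$, such that
\[
\limsup_{K\to\infty}\frac1H\,\E\Big[\ind_{\Omega_K}\br{q\ind_{p>0}}^{E_1}_{n(\bar t\,)}\Big]\le\Psi(r)-\int_r^{\bar t}h\,dt .
\]
By \eqref{allfix} and the continuity of $\Psi$, the right-hand side tends to $0$ as $r\uparrow t_e$ and $\bar t\to\infty$. If $\varrho=0$, then $t_*=t_e$ and $\cO\subset E_1$, so \eqref{purge} follows.

If $\varrho>0$, it remains to treat $E_2=\cO\setminus E_1$. Define $\beta\in(0,\varrho/3)$ by $h(t_*-\varepsilon/2)=1-\varrho+3\beta$. By \eqref{ell}, \eqref{clock} and \eqref{conv}, with probability tending to one,
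\[
c_n\ge\bar c:=s\,e^{-\ell+2\beta H}\qquad\text{for }n(t_*-\varepsilon)\le n\le n(t_*-\varepsilon/2).
\]
We apply Lemma~\ref{lem:loss} on this interval with $m^\circ=e^{\ell-\beta H}$. The event \eqref{success} again has probability tending to one. We have $F_{m^\circ}(p)\le m^\circ p$, and the expected load of $E_2$ in generation $n(t_*-\varepsilon)$ is $O(Us)$ by Lemma~\ref{lem:doob}. So the supermartingale starts from a value of mean $O(m^\circ Us)$, which is $o(H)$ by \eqref{ell}. Hence $\br{\ind_{p>0}}_n^{E_2}=\op(H)$ for $n\ge n(t_*-\varepsilon/2)$, and \eqref{purge} is proved.

\subsubsection{The stasis}

Put $\varepsilon_1=(1-\varrho-h(t_*+\varepsilon))/3$, which is positive, and $u_n=s(n-n_0)$. We take $\bar t>t_*+\varepsilon$ so large that $h(\bar t\,)\le\varepsilon$ and $\Gamma(\bar t\,)\ge\cc-\varepsilon$. Let $\cO'$ be the set of loci of $\cO$ with positive frequency in generation $\bar n=n(\bar t\,)$. The other loci of $\cO$ stay at frequency $0$. By Lemma~\ref{lem:locus}(i), $(\br q^{\cO'}_n)_{n\ge\bar n}$ is a nonnegative supermartingale. After enlarging $\bar t$, and for a large enough constant $C_0$, the following bounds hold together with probability at least $1-C\sqrt\varepsilon-o(1)$, where $C$ does not depend on $\varepsilon$.
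\begin{description}
\item[\textmd{(a)}] $\br q_n^{\cO'}\le\min(\varepsilon,\varepsilon_1)H$ for all $n\ge\bar n$. This follows from \eqref{purge} and the maximal inequality.
\item[\textmd{(b)}] $\br{pq}_n^{\cO}\le(1-\varrho-2\varepsilon_1)H$ for all $n\ge n_0$. Up to $\bar n$ this follows from \eqref{conv} and the monotonicity of $h$, and afterwards from (a).
\item[\textmd{(c)}] $\br p^{\cI}_n\le\sqrt\varepsilon H$ for $u_n\le\ell$. Indeed the bound of Lemma~\ref{lem:doob} is at most $C\varepsilon H$, by \eqref{ell}.
\item[\textmd{(d)}] $\br p_n^{\cI\cup\cC}\le\varepsilon_1H$ for $u_n\le\ell-C_0$. Here the bound of Lemma~\ref{lem:doob} is at most $Ce^{-C_0}H$.
\end{description}
We apply Lemma~\ref{lem:cohort} with these values of $n_0,\varepsilon_1,C_0$. By (b) and (d), its stopping time $\tau$ does not occur while $u_n\le\ell-C_0$. Since $\ell\to\infty$, generation $\bar n$ lies in this range. For later $n\le\tau\wedge N_{k+1}$, the lemma, (a) and (c) give
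\[
\br{pq}_n\le\big(\varepsilon+\sqrt\varepsilon+\tfrac12+\op(1)\big)H .
\]
Thus $\tau>N_{k+1}$, outside a further event of vanishing probability.

Note that $u_n-\ell=sn-t_{k+1}-\varepsilon+O(s)$. By (a), after $\bar n$ the load of $\cO$ varies by at most $\varepsilon H$, and $\br{(1-x)p}^{\cO}$ increases by at most $\varepsilon H$. We add the contributions of $\cO$, $\cI$ and $\cC$. With probability at least $1-C\sqrt\varepsilon-o(1)$, for all $\bar n\le n\le N_{k+1}$,
\[
\Big|\frac{\br{pq}_n}H-e^{sn-t_{k+1}}\Big|+\Big|\frac{\br p_n}H-k\cc-e^{sn-t_{k+1}}\Big|+\frac{\br{p^2q}_n+\br{(1-x)p}_n}H\le C\sqrt\varepsilon .
\]
On this range, the sums in Theorem~\ref{thm:main}(i) and (ii) are within $\varepsilon+o(1)$ of $e^{sn-t_{k+1}}$ and $k\cc+e^{sn-t_{k+1}}$. The range $N_k\le n\le\bar n$ is covered by \eqref{conv}. Since $\varepsilon$ is arbitrary, and in view of \eqref{xone}, the theorem holds up to $N_{k+1}$, and so does $(\mathrm R_{k+1})$. This completes the induction. \qed

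\section{Proof of Theorem \ref{thm:speed}}\label{sec:speed}

For $n=\lfloor T\ell/s\rfloor$, we have $sn-t_k\to+\infty$ if $k<T$. The terms with $k>T$ in Theorem~\ref{thm:main}(ii) form a geometric series whose sum tends to $0$. Hence $sM_n/H\to\cc\lfloor T\rfloor$ in probability, that is,
\[
\frac{M_n}n\sim\frac{\lfloor T\rfloor}T\,\cc\,\frac H\ell .
\]
The first claim follows from \eqref{ell}. Under \eqref{power}, $H=(1-\sigma)\log K$ and $\ell\sim(\alpha+\sigma)\log K$, which gives the second. \qed

\appendix

\section{Estimates on one generation}\label{app:one}

In this appendix we condition on $\cF_n$, drop the index $n$, and write $p_i'=p_i(n+1)$. An event is \emph{negligible} if its probability is smaller than every power of $1/K$. On our time scale there are at most $K^{12}$ loci, so negligible events do not affect the moment bounds below.

\begin{lem}[Weights]\label{lem:weights}
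In a regular generation, \eqref{clock} holds, and for every real $m\ge2$,
\[
\E\sum_jw_j^{2+\eta}\le sK^{-6\gamma},\qquad
\E\sum_j\min(mw_j^2,w_j)\ge\kappa\min(mc,sK^{2\gamma}).
\]
\end{lem}

\begin{proof}
Let $W_j$ be the fitness of individual $j$ divided by its expectation, and let $S=\sum_jW_j$. The $W_j$ are independent copies of a variable $W$, and $w_j=W_j/S$. Expanding the cumulant generating function at each locus gives
\[
\E W^r=\exp\Big(\frac{r(r-1)}2V+O(sV)\Big),\qquad 1\le r\le3 .
\]
By \eqref{consts}, $e^V\le K^{2/3}$. Sums of independent nonnegative variables satisfy $\PP(S\le\E S-y)\le\exp(-y^2/(2\sum_j\E W_j^2))$, see \cite{Mau}. Hence $\{S<K/2\}$ is negligible, and $\E\sum_jw_j^r\le CK^{1-r}\E W^r$. For $r=2$ this is the upper bound in \eqref{clock}, because $e^V/K=se^{V-H}$. For $r=2+\eta$ it gives
\[
\E\sum_jw_j^{2+\eta}\le C\frac{e^V}K\Big(\frac{e^{(3+\eta)V/2}}K\Big)^{\eta}\le CsK^{\gamma}K^{\eta(-\varpi+2\gamma)}\le sK^{-6\gamma}.
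\]

Let $m_V=K^{2\gamma}e^{H-V}\ge K^\gamma$ and $2\le m\le m_V$. Then $me^{(3+\eta)V/2}/K\le K^{-\varpi+3\gamma}\to0$, so that
\[
\E[W^2;W>K/m]\le(m/K)^\eta\,\E W^{2+\eta}=o(e^V).
\]
The event $\{\sum_{l\ne j}W_l\le2K\}$ is independent of $W_j$ and has probability at least $1/2$. If it occurs and $W_j\le K/m$, then $w_j\ge W_j/(3K)$. Therefore
\[
\E\sum_j\min(mw_j^2,w_j)\ge\frac m{18K}\,\E[W^2;W\le K/m]\ge\kappa\, m\,\frac{e^V}K .
\]
The case $m=2$ gives the lower bound in \eqref{clock}. The left-hand side is nondecreasing in $m$, which settles the case $m>m_V$.
\end{proof}

For an integer $m\ge0$ let $F_m(p)=1-q^m$. We extend $F_m$ to real $m$ by linear interpolation, and set $F_\infty(p)=\ind_{p>0}$. The function $m\mapsto F_m(p)$ is nondecreasing and concave.

\begin{lem}[One locus]\label{lem:locus}
Consider a locus with mark $x$ and frequency $p$.
\begin{description}
\item[\textmd{(i)}] In any generation, $p\le\E p'\le e^{sx}p$, and
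\[
\E p'\ge e^{sx}p-Cs(p^2+cp),\qquad \E p'^2\le e^{2sx}p^2+Ccp .
\]
\item[\textmd{(ii)}] In a regular generation, for every polynomial $f$,
\[
\E f(p')-f(p)=pq\Big(sxf'(p)+\frac c2f''(p)+O_f(sK^{-\gamma})\Big).
\]
\item[\textmd{(iii)}] We always have $\E F_\infty(p')\le F_K(p)$. In a regular generation, for every real $m\ge2$,
\[
\E F_m(p')\le F_{m(1+2s-\delta(m))}(p),\qquad\text{where }\ \delta(m)=\kappa\min(mc,sK^{2\gamma}).
\]
\end{description}
\end{lem}

\begin{proof}
Let $i$ be the locus, and let $\tilde w_j$ be the weights computed without it. They are independent of $(g_i^j)_j$, and $e^{-s}\le\tilde w_j/w_j\le e^s$. We have the exact representation
\begin{equation}\label{rep}
p'=\Theta_{sx}(\tilde p),\qquad\tilde p=\sum_j\tilde w_jg_i^j .
\end{equation}
Here $\E\tilde p=p$ and $\E(\tilde p-p)^2=pq\,c\,(1+O(s))$. Point (i) follows from the bounds $y\le\Theta_{sx}(y)\le e^{sx}y$ and $\Theta_{sx}(y)\ge e^{sx}y-Csy^2$.

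For (ii), Jensen's inequality with respect to the weights gives
\begin{equation}\label{jensen}
\Big(\sum_jw_j^2\Big)^{1+\eta}\le\sum_jw_j^{2+\eta}.
\end{equation}
Rosenthal's inequality, conditionally on $\tilde w$, and Lemma~\ref{lem:weights} then yield
\[
\E|\tilde p-p|^3\le Cpq\,\E\Big[\sum_jw_j^3+\Big(\sum_jw_j^2\Big)^{3/2}\Big]\le Cpq\,sK^{-6\gamma}.
\]
We expand $f\circ\Theta_{sx}$ to second order at $p$. Its value there is $f(p)+sxpqf'(p)+O(s^2pq)$, and its second derivative is $f''(p)+O(s)$. Since $c\le CsK^\gamma$, this proves (ii).

The first claim of (iii) holds because $p'>0$ exactly when one of the $K$ individuals carries the allele. Let now $m\ge2$ be an integer. We have $1-\Theta_{sx}(y)=\E(1-y)^N$, with $N$ geometric on $\{1,2,\dots\}$ with mean $e^{sx}$. Let $N_m\ge m$ be the sum of $m$ independent copies of $N$. Draw $N_m$ individuals independently according to $\tilde w$, and let $Z$ be the number of distinct ones. By \eqref{rep} and concavity,
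\[
\E F_m(p')=\E F_Z(p)\le F_{\E Z}(p).
\]
Considering the first $m$ draws separately,
\[
\E Z\le me^{s}-\E\sum_j\big(m\tilde w_j-1+(1-\tilde w_j)^m\big).
\]
The function $mw-1+(1-w)^m$ is at least $\kappa m^2w^2$ for $w\le1/m$. By convexity it is at least $\kappa mw$ for $w\ge1/m$. Lemma~\ref{lem:weights} now gives the claim. For real $m$, we start from a random number $\lfloor m\rfloor$ or $\lceil m\rceil$ with mean $m$, and decrease $\kappa$.
\end{proof}

\begin{lem}[Sums over loci]\label{lem:sums}
Consider a regular generation.
\begin{description}
\item[\textmd{(i)}] For a polynomial $f$, the variable $X=s^2\sum_i(f(p_i')-f(p_i))$ satisfies $\E|X|^{1+\eta}\le sK^{-\gamma}$. Consequently the martingale with increments $X-\E X$, stopped at the first irregular generation, tends to $0$ in probability, uniformly over $O(1/s)$ generations.
\item[\textmd{(ii)}] For $\cF_n$-measurable $\omega_i\in[0,K]$, the variable $X=s^2\sum_i\omega_i(p_i'-p_i)$ satisfies
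\[
\E X^2\le Cs^2\big(c\,\br{\omega^2p}+\br{\omega p}^2\big)+K^{-10}.
\]
\end{description}
\end{lem}

\begin{proof}
(i) Put $Z_j=s^2\sum_if'(p_i)(g_i^j-p_i)$ and $O_{jl}=s^2\sum_i(g_i^j-p_i)(g_i^l-p_i)$. By Taylor's formula,
\[
|X|\le\max_j|Z_j|+C\sum_{j,l}w_jw_lO_{jl}.
\]
Each of $Z_j$, $O_{jj}-\br{pq}$ and $O_{jl}$ for $j\ne l$ is a sum of independent centered terms of size $O(s^2)$, with total variance $O(s^2\log K)$. By Bernstein's inequality, they are all bounded by $s(\log K)^2$ outside a negligible event. Then $|X|\le C(\log K)^2(s+\sum_jw_j^2)$. The moment bound follows from \eqref{jensen} and Lemma~\ref{lem:weights}, since $\sigma\eta>\gamma$. The last assertion follows from Doob's inequality and the bound $\E|\sum_n\xi_n|^{1+\eta}\le2\sum_n\E|\xi_n|^{1+\eta}$ for martingale differences \cite{vBE}.

(ii) With $Z_j=s^2\sum_i\omega_i(g^j_i-p_i)$, we have $X=S^{-1}\sum_jW_jZ_j$. Since $\{S<K/2\}$ is negligible,
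\[
\E X^2\le\frac4K\,\E[W_1^2Z_1^2]+4\,(\E[W_1Z_1])^2+K^{-10}.
\]
Under the law tilted by $W_1^r$, with $r=1$ or $2$, the $g_i^1$ are independent with means $\Theta_{rsx_i}(p_i)$. So $Z_1$ has mean in $[0,Cs\br{\omega p}]$ and variance at most $Cs^2\br{\omega^2p}$. We conclude with $\E W^2/K\le Cc\le C$.
\end{proof}

\section{Loss of rare alleles}\label{app:loss}

The next lemma bounds the number of alleles that survive a period of strong drift. It is a forward, adapted version of the fact that the potential ancestors come down from infinity.

\begin{lem}\label{lem:loss}
There is a constant $C_*$ with the following property. Let $n_1<n_2\le n_1+1/s$, $m^\circ\ge100$ and $\bar c>0$. Let $E$ be a set of loci born up to generation $n_1$, and let $\tau$ be the first irregular generation from $n_1$ on. There is an adapted sequence $m_n\in[2,\infty]$, with $m_{n_1}=m^\circ$, such that $\br{F_{m_n}}_n^E$, stopped at $n_2\wedge\tau$, is a supermartingale. Moreover $m_{n_2}=\infty$ on the event
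\begin{equation}\label{success}
\Big\{\tau\ge n_2,\quad\sum_{n=n_1}^{n_2-2}\min(c_n,\bar c)\ge C_*\Big(\frac1{m^\circ}+\frac{\bar c\,\log K}{sK^{2\gamma}}\Big)\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Let $\delta_n(\cdot)$ be the function of Lemma~\ref{lem:locus}(iii) in generation $n$. It takes values in $[0,1]$. Define
\[
m_{n+1}=(1-2s)\Big(1+\frac{\delta_n(m_n)}2\Big)m_n\quad\text{if }m_n<K,\qquad m_{n+1}=\infty\quad\text{otherwise}.
\]
Then $m_{n+1}$ is $\cF_n$-measurable, and $m_n\ge e^{-3}m^\circ\ge2$ up to $n_2$. Suppose that $m_n<K$ and put $\delta=\delta_n(m_n)$. We have $\delta_n(m_{n+1})\ge\delta/2$, and
\[
(1-2s)(1+\delta/2)(1+2s-\delta/2)\le(1-2s)(1+s)^2\le1 .
\]
Hence $m_{n+1}(1+2s-\delta_n(m_{n+1}))\le m_n$. In both cases the supermartingale property follows from Lemma~\ref{lem:locus}(iii).

Suppose now that $\tau\ge n_2$ and $m_{n_2}<\infty$. The sequence $\tilde m_n=(1-2s)^{-(n-n_1)}m_n$ lies in $[m_n,e^3m_n]$, and is multiplied by $1+\delta_n(m_n)/2$ at each step. So the sum of $\delta_n(m_n)$ over the generations where $\tilde m_n\in[2^jm^\circ,2^{j+1}m^\circ)$ is at most $C$. With $\bar m=sK^{2\gamma}/\bar c$, we have $\delta_n(m)\ge\kappa\min(c_n,\bar c)\min(m,\bar m)$. The sum of $\min(c_n,\bar c)$ over these generations is therefore at most $C/\min(2^jm^\circ,\bar m)$. Since $m_n<K$ for $n<n_2$, only $O(\log K)$ values of $j$ occur. The total is at most $C(1/m^\circ+\log K/\bar m)$, which excludes \eqref{success} if $C_*>C$.
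\end{proof}

\section{Growth of a cohort of mutations}\label{app:cohort}

\begin{lem}[Upper bound]\label{lem:doob}
Let $E$ be the set of loci born in the generations of a set $I\subset\{0,\dots,N\}$, and let $\Sigma=Us^2\sum_{n\in I}\Xi'(s(N-n))$. Then
\[
\E\br p_N^E\le\Sigma,\qquad\PP\Big(\max_{n\le N}\br p_n^E\ge y\Big)\le\frac\Sigma y\quad(y>0).
\]
The same holds for $\br{(1-x)p}^E$, with $\Xi'-\Xi''$ in place of $\Xi'$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:locus}(i), $e^{sx_i(N-n)}p_i(n)$ is a supermartingale from the birth of locus $i$ on. Before that, replace it by its expected value at birth. Summing over $E$ and multiplying by $s^2$, we get a nonnegative supermartingale of initial mean $\Sigma$ which dominates $\br p^E_n$. The second statement is proved in the same way.
\end{proof}

\begin{lem}[Deterministic growth]\label{lem:cohort}
Fix $\varepsilon_1,C_0>0$. Let $n_0$ be a deterministic generation, let $u_n=s(n-n_0)$, and let $\cC$ be the set of loci born in generation $n_0$ or later. Let $\tau$ be the minimum of $n_0+\lfloor\ell/s\rfloor$ and of the first $n\ge n_0$ such that
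\[
\br{pq}_n>\begin{cases}(1-\varrho-\varepsilon_1)H&\text{if }u_n\le\ell-C_0,\\ 0.9\,H&\text{if }u_n>\ell-C_0.\end{cases}
\]
Then
\[
\max_{n_0\le n\le\tau}\Big(\big|\br p_n^{\cC}-He^{u_n-\ell}\big|+\br{p^2}^{\cC}_n+\br{(1-x)p}_n^{\cC}\Big)=\op(H).
\]
\end{lem}

\begin{proof}
The last term is $\op(H)$ by Lemma~\ref{lem:doob}, because $\Xi(\ell)-\Xi'(\ell)=o(\Xi(\ell))$. The generations from $n_0$ to $\tau-1$ are regular, and \eqref{ell} and \eqref{clock} give some $\zeta>0$ such that
\begin{equation}\label{weak}
\sum_{n_0\le n<\tau}c_ne^{\ell-u_n}\le Ce^{\ell-(\varrho+\varepsilon_1)H}+Ce^{C_0-H/10}\le K^{-2\zeta}.
\end{equation}

Fix $t\ge0$ and let $u=\ell-t$. For $n\le\tau$ with $u_n\le u$, put
\[
\omega_i(n)=e^{x_i(u-u_n)}\in[1,e^{\ell-u_n}],\qquad B_n=\br{\omega p}_n^{\cC},\qquad Q_n=\br{\omega^2p^2}^{\cC}_n .
\]
By the proof of Lemma~\ref{lem:doob}, $B_n$ stays below $H^2$ with probability tending to one, and we stop when it does not. By Lemma~\ref{lem:locus}(i), the conditional mean increment of $Q_n$ is then at most $Cc_ne^{\ell-u_n}H^2+K^{-5}$, where the last term accounts for the newborn loci. By \eqref{weak} and the maximal inequality, $Q_n$ stays below $K^{-\zeta}$ with probability tending to one. We also stop when it does not. This already bounds $\br{p^2}_n^{\cC}$, on taking $t=0$.

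We decompose $B_n$ into three parts. The first is the sum of the contributions of the loci at their birth. By the law of large numbers for their marks, it equals $Us\,(\Xi(u)-\Xi(u-u_n))+\op(H)$, uniformly in $n$. The second is the sum of the conditional mean increments of the loci already born. By Lemma~\ref{lem:locus}(i), its absolute value is at most
\[
Cs\sum_n(Q_n+c_nB_n)\le C\ell K^{-\zeta}+CsH^2\to0 .
\]
The third is a martingale. By Lemma~\ref{lem:sums}(ii) and \eqref{weak}, its variance is at most
\[
Cs^2\sum_n\big(c_ne^{\ell-u_n}H^2+H^4\big)+o(1)\le Cs^2H^2+Cs\ell H^4+o(1)\to0 .
\]
With \eqref{ell}, we obtain $B_n=He^{-t}-Us\,\Xi(u-u_n)+\op(H)$, uniformly in $n$.

Let $\epsilon>0$. If $u-\epsilon\le u_n\le u$, then $e^{-\epsilon}B_n\le\br p_n^{\cC}\le B_n$ and $Us\,\Xi(u-u_n)=o(H)$. For all smaller $u_n$, we still have $\br p_n^{\cC}\le He^{-t}+\op(H)$. We apply this with $t$ ranging over the multiples of $\epsilon$ in $[0,1/\epsilon]$, and let $\epsilon\to0$.
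\end{proof}

\end{document}
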